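\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\title{Crossing changes and tubed spanning surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Coward stated that, for two hyperbolic or fibered knots of different genus, one can compute finite lists of oriented spanning surfaces such that a crossing change between the knots forces a twist between two listed surfaces. His argument assumes an enumeration theorem for circular Heegaard splittings, which we show to be false. Using published results on ordinary Heegaard splittings, we give a short proof of his statement with the word ``oriented'' removed. We obtain oriented surfaces when the genera differ by one. We do not prove the oriented statement in general.
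\end{abstract}

\maketitle

\section{Introduction}

Suppose that a disk $D\subset S^3$ meets a compact surface $F$ in just one arc $\alpha$, which is properly embedded in $F$ and lies in the interior of $D$. Surgery on $\partial D$ with coefficient $\pm1$ puts a full twist in the band of $F$ that crosses $D$. Following Coward \cite{Co}, we call this a \emph{twist along $\alpha$}. Its effect on $\partial F$ is a crossing change. Our main result says that only finitely many surfaces need be examined in order to detect a crossing change in this way.

\begin{theorem}\label{main}
There is an algorithm that takes diagrams of oriented knots $K$ and $K'$, each hyperbolic or fibered, with $g(K)>g(K')$, and returns a finite list of spanning surfaces for each knot, with the following property. If $K$ and $K'$ differ by a crossing change, then a surface on the first list and a surface on the second differ by one twist, up to ambient isotopy. The surfaces are not required to be orientable.
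\end{theorem}

\begin{cor}
Suppose one can decide whether two compact surfaces in $S^3$, orientable or not, each bounded by an oriented knot, differ by a twist. Then one can decide whether two hyperbolic or fibered knots of different genus differ by a crossing change, and in particular whether such a knot has unknotting number one.
\end{cor}

\begin{theorem}\label{oriented}
If $g(K)=g(K')+1$, the lists in Theorem \ref{main} may be taken to consist of oriented surfaces.
\end{theorem}

These results fall short of \cite[Theorem 1.1]{Co}, which asserts that oriented surfaces may be used whatever the difference in genus. That theorem is deduced from \cite[Theorem 1.5]{Co}, whose proof was deferred to another paper. The latter says that a hyperbolic or fibered knot has finitely many circular Heegaard surfaces of each thin-genus and handle number, and that they can be found. We give a counterexample to it in Section \ref{example}. The case of two fibered knots is treated independently in \cite[Section 6]{Co}, following Kobayashi \cite{Ko}. When the genera differ by at least two and the knots are not both fibered, we know no proof of the oriented statement, and no counterexample.

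The outline of our proof is Coward's. By a theorem of Scharlemann and Thompson, the crossing change is a twist on a minimal genus Seifert surface $F$ for $K$. The twisted surface $F'$ is compressible, and one tries to control it by adding tubes and using Heegaard theory.

The new step is to add one small tube running around the knot, from one side of the surface to the other. The remaining tubes can then slide across the knot. As a result the tubed surface depends only on an \emph{ordinary} Heegaard splitting of the exterior of $F'$, and $F'$ can be replaced by an incompressible surface. Ordinary splittings can be listed, up to a computable number of stabilizations, by drilling out a link and applying a theorem of Lackenby. When $K'$ is fibered, for instance the unknot, even this is unnecessary. The proof of Theorem \ref{main} involves no circular splittings or Morse functions.

The tubed surfaces are a version, for knots, of Rubinstein's one-sided Heegaard surfaces \cite{Ru}. Gordon and Litherland \cite{GL} showed that all spanning surfaces of a knot are related by tubes and half-twisted bands; what we need is control over the number of tubes.

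Section \ref{tubes} introduces the tubed surfaces, and Section \ref{crossing} relates them to crossing changes. Section \ref{listing} carries out the enumeration. Theorems \ref{main} and \ref{oriented} are proved in Sections \ref{proofmain} and \ref{prooforiented}, and Section \ref{example} contains the counterexample.

\section{Tunnel systems and tubed surfaces}\label{tubes}

We work in the PL category. We write $\eta(Z)$ for an open regular neighborhood of $Z$, and $E(Z)=S^3-\eta(Z)$. Spanning surfaces are connected, and a \emph{Seifert surface} is an oriented one. If $F$ is a Seifert surface for $K$, then $E(F)$ is irreducible, and its boundary consists of two copies $F_\pm$ of $F$ meeting along a copy of $K$. For a connected surface $S$, we write $S\#c$ for $S$ with $c$ small unknotted handles added. For a Heegaard surface this is $c$-fold stabilization.

A \emph{tunnel system} for $F$ is a finite set $\tau$ of disjoint arcs, meeting $F$ exactly in their endpoints and missing $K$, such that $E(F\cup\tau)$ is a handlebody. The arcs may leave $F$ on either side. The boundary of this handlebody, pushed into the interior of $E(F)$, is a Heegaard surface $\Sigma_\tau$ of genus $2g(F)+|\tau|$. A \emph{slide} is an isotopy of the arcs in $E(F)$, during which their ends may cross $K$, or a slide of the end of one arc along another. We use three standard facts.

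\begin{enumerate}
\item[(H1)] Every Heegaard surface of $E(F)$ is some $\Sigma_\tau$. Two tunnel systems give isotopic Heegaard surfaces exactly when they are related by slides. See \cite[Section 3]{La} or \cite{Sc}.
\item[(H2)] A tunnel system can be slid off any given essential disk in $E(F)$. See \cite[Lemma 1.1]{CG} or \cite{Sc}.
\item[(H3)] A Heegaard surface of a handlebody is obtained by stabilizing a boundary parallel surface some number of times. The same holds for a Heegaard surface of (closed surface)$\,\times I$ that separates the two boundary components \cite{Wa,ST2}.
\end{enumerate}

Let $m$ be a very small arc that leaves $F$ on its positive side, runs around $K$, and ends on the negative side. Define $F[\tau]$ to be the spanning surface obtained by tubing $F$ along $\tau\cup m$. It is not orientable.

\begin{lemma}\label{slide}
Up to ambient isotopy, $F[\tau]$ depends only on $F$ and the isotopy class of $\Sigma_\tau$ in $E(F)$. Stabilizing $\Sigma_\tau$ replaces $F[\tau]$ by $F[\tau]\#1$.
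\end{lemma}

\begin{proof}
By (H1) we need only consider slides. By general position, ends on opposite sides of $F$ never occupy the same point of $F$. So a slide in which no end crosses $K$ gives an isotopy of the tubed surface.

Suppose that an end is about to cross $K$. Shrink $m$ into a neighborhood of $K$ that misses $\tau$, and move it along $K$ to the crossing point. Now slide the end over the outside of the tube around $m$. This is an isotopy of $F[\tau]$, and it changes the arc in the same way as crossing $K$ does.

Finally, stabilization adds a small unknotted arc to $\tau$.
\end{proof}

The next lemma is the reason for using these surfaces. It may be compared with \cite[Lemma 1.2]{Ba}, where a compressible Seifert surface is exchanged for an incompressible one without increasing a handle count.

\begin{lemma}\label{compress}
Let $\tau$ be a tunnel system for a Seifert surface $F$. Then $F[\tau]$ is isotopic to $G[\sigma]$, for some incompressible Seifert surface $G$ of the same knot and some tunnel system $\sigma$ with $g(G)+|\sigma|=g(F)+|\tau|$.
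\end{lemma}

\begin{proof}
The equation will follow by comparing Euler characteristics. By induction, it is enough to replace a compressible $F$ by a Seifert surface of smaller genus.

Let $\Delta$ be a compressing disk. By (H2) and Lemma \ref{slide} we may assume that $\tau$ misses $\Delta$. Compress $F$ along $\Delta$ to get $F_1$, and let $a$ be the arc dual to $\Delta$, so that $F$ is $F_1$ tubed along $a$. The manifold $E(F_1\cup a\cup\tau)$ is the handlebody $E(F\cup\tau)$ cut along $\Delta$, so its components are handlebodies. If $F_1$ is connected, then $a\cup\tau$ is a tunnel system for it, and $F[\tau]=F_1[a\cup\tau]$.

Otherwise $F_1$ consists of a Seifert surface $F_0$ and a closed surface of positive genus. The latter bounds a region $P$ disjoint from $F_0$. Let $\tau_1$ be the arcs of $\tau$ in $P$, and $\tau_2$ the others. The two handlebodies are
\[
W_1=P-\eta(\tau_1)\qquad\text{and}\qquad W_2=E(F_0\cup a\cup P\cup\tau_2).
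\]
Tubing $\partial P$ along $\tau_1$ gives $\partial W_1$. The union of $W_1$ with a neighborhood of $a$ is a handlebody attached to $F_0$ along a disk. Hence joining $F_0$ to $\partial W_1$ along $a$ has the same effect, up to isotopy, as tubing $F_0$ along the cores $\rho$ of the $1$-handles of this handlebody. Slide the ends of $\tau_2$ off these tubes and onto $F_0$. The exterior of $F_0\cup\rho\cup\tau_2$ is $W_2$ with $1$-handles attached along $\tau_1$. So $\rho\cup\tau_2$ is a tunnel system for $F_0$, and $F[\tau]$ is isotopic to $F_0[\rho\cup\tau_2]$.
\end{proof}

\section{Genus reducing crossing changes}\label{crossing}

The following is due to Scharlemann and Thompson \cite[Proposition 3.1]{ST1}.

\begin{theorem}\label{ST}
A crossing change that lowers the genus of $K$ is realized by a twist on a minimal genus Seifert surface $F$ for $K$. Moreover, $F$ may be taken to be the plumbing of a Hopf band and another surface, with the twist performed along the cocore of the band so as to untwist it.
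\end{theorem}

Only the first sentence is needed for Theorem \ref{main}.

\begin{lemma}\label{twist}
Let $F'$ be obtained from a Seifert surface $F$ by a twist, and let $\tau$ be a tunnel system for $F$. Then $F'$ has a tunnel system $\tau'$ with $|\tau'|=|\tau|$ such that $F[\tau]$ and $F'[\tau']$ differ by a twist.
\end{lemma}

\begin{proof}
Move the twisting arc $\alpha$ off the ends of $\tau\cup m$, and shrink the twisting disk into a thin ball $B$ around $\alpha$ that misses $\tau\cup m$. The disk then meets $F[\tau]$ only in $\alpha$. The twist replaces the band $F\cap B$ by another band with the same core. So $F\cup B=F'\cup B$, and a regular neighborhood of this set is a regular neighborhood of both $F$ and $F'$. The same arcs therefore form a tunnel system $\tau'$ for $F'$, and the twist takes $F[\tau]$ to $F'[\tau']$.
\end{proof}

\section{Listing Heegaard surfaces up to stabilization}\label{listing}

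Call a set $\mathcal S$ of surfaces \emph{stably listable} if, from the data defining it, we can compute an integer $c$ and a finite list that contains $S\#c$, up to isotopy, for every $S\in\mathcal S$. The listed surfaces are to be of the same kind as those in $\mathcal S$: spanning surfaces or Seifert surfaces of a given knot, or Heegaard surfaces of a given manifold. Since $c$ may always be increased, a finite union of stably listable sets is stably listable.

A compact orientable $3$-manifold is \emph{simple} if it is irreducible and all its properly embedded disks, incompressible annuli and incompressible tori are boundary parallel. We quote three results.

\begin{enumerate}
\item[(A1)] Incompressibility and simplicity are decidable \cite{Ma}. For a hyperbolic or fibered knot, one can compute a finite list of incompressible Seifert surfaces containing all those of genus at most $n$, up to isotopy.
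\item[(A2)] A compact connected orientable $3$-manifold with no spheres in its boundary contains a knot with simple exterior (Myers \cite{My}).
\item[(A3)] Given $n$ and a connected simple $3$-manifold with non-empty boundary, one can compute a finite list of all its Heegaard surfaces of genus at most $n$, up to isotopy (Lackenby \cite[Theorem 1.1]{La}).
\end{enumerate}

The list in (A1) is classical. A fibered knot has only its fiber. For a hyperbolic knot, each incompressible Seifert surface is a normal sum of a fundamental Seifert surface and closed essential fundamental surfaces \cite{Wi}, and the latter have negative Euler characteristic. In particular the genus of the knot is computable. Objects that are known to exist and can be recognized, such as tunnel systems or the knot in (A2), are found by exhaustive search.

\begin{prop}\label{heegaard}
Let $G$ be an incompressible Seifert surface for a hyperbolic or fibered knot $K$. Then the Heegaard surfaces of $E(G)$ of genus at most $n$ are stably listable.
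\end{prop}

\begin{proof}
Put $X=E(G)$, and test whether $E(K)$ is simple. If it is not, then $K$ is fibered, $X$ is a handlebody, and (H3) provides the list. So assume that $K$ is hyperbolic.

Take a collar $\partial X\times[0,3]$ of $\partial X=\partial X\times\{0\}$, and let $\lambda\subset\partial X$ be the copy of $K$. By (A2) there is a knot $J$ in $\partial X\times[0,1]$ whose exterior $Y$ in that product is simple. Put
\[
L=J\cup(\lambda\times\{2\}),\qquad N=X-\eta(L).
\]

\medskip
\textbf{Step 1: $N$ is simple.} Regard $X$ as $E(K)$ cut along $G$, and let $A=X\cap\partial E(K)$, an annulus with core $\lambda$. Any incompressible torus in $X$, or incompressible annulus with boundary in $A$, is boundary parallel in $E(K)$. The region of parallelism has abelian fundamental group, so it cannot contain $G$. It follows that there is no such torus, and that every such annulus is parallel in $X$ into $A$.

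The surface $R=\partial X\times\{1\}$ cuts $N$ into $Y$ and a manifold $O$ bounded by $R$ and a torus $T$. The incompressible annulus $B=(\lambda\times[1,2])\cap O$ joins $R$ to $T$. Cutting $O$ along $B$ gives a copy of $X$, in which $A$ is formed from $T$ and two copies of $B$. A sphere or disk in $O$ meets $B$ in circles and inessential arcs. So an essential one could be surgered off $B$, which is impossible because $X$ is irreducible and $G_\pm$ and $A$ are incompressible. Thus $O$ is irreducible with incompressible boundary. The same then holds for $N$, and $R$ is incompressible in $N$.

Let $Z\subset N$ be an incompressible annulus or torus meeting $R$ minimally. A component of $Z\cap Y$ that meets $R$ would be an incompressible annulus, hence parallel into $R$, contrary to minimality. So $Z$ misses $R$. If $Z\subset Y$, it is boundary parallel.

Suppose that $Z\subset O$, so that $\partial Z\subset T$. If $Z$ is a boundary compressible annulus, it is boundary parallel. Otherwise we may isotope it to meet $B$ only in essential circles. Then $B$ cuts $Z$ into incompressible annuli in $X$ with boundary in $A$, and these are parallel into $A$. So $Z$ can be isotoped into a regular neighborhood of $T\cup B$. This is a copy of $T\times I$, and again $Z$ is boundary parallel.

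\medskip
\textbf{Step 2: Passing from $X$ to $N$.} Construct a Heegaard surface $\Sigma_0$ of $(\partial X\times[0,3])-\eta(L)$ that separates $\partial X\times\{3\}$ from the other boundary components. Let $V$ be the region of $X$ between $\partial X$ and $\Sigma_0$. Then $V-\eta(L)$ is a compression body, and hence so is $V$. By (H3), $\Sigma_0$ is a level surface of the collar stabilized $c$ times, where $c=g(\Sigma_0)-g(\partial X)$.

Now let $\Sigma$ be any Heegaard surface of $X$. Its compression body is a collar of $\partial X$ with $1$-handles attached. So, after an isotopy, the compression body of $\Sigma\#c$ is $V$ with $1$-handles attached. Removing $\eta(L)$ leaves a compression body. Thus $\Sigma\#c$ is isotopic in $X$ to a Heegaard surface of $N$ that has all of $\partial N$ on one side. Conversely, every such Heegaard surface of $N$ is a Heegaard surface of $X$. By Step 1 and (A3), we can list those of genus at most $n+c$.
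\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Step 1.} Use (A1) to list the minimal genus Seifert surfaces $F_1,\dots,F_k$ for $K$. Choose a tunnel system $\tau_i$ for each $F_i$, and put $n=g(K)+\max_i|\tau_i|$.

\medskip
\textbf{Step 2.} Let $\mathcal S'$ be the set of surfaces $G[\sigma]$, where $G$ is an incompressible Seifert surface for $K'$ and $g(G)+|\sigma|\le n$. By (A1), Proposition \ref{heegaard} and Lemma \ref{slide}, this set is stably listable, say with integer $c$. Output its list for $K'$, and output the surfaces $F_i[\tau_i]\#c$ for $K$.

\medskip
Suppose that $K$ and $K'$ differ by a crossing change. By Theorem \ref{ST}, a twist takes some $F_i$ to a Seifert surface $F'$ for $K'$. By Lemma \ref{twist}, a twist takes $F_i[\tau_i]$ to $F'[\tau']$, where $g(F')+|\tau'|\le n$. By Lemma \ref{compress}, $F'[\tau']$ is isotopic to a member of $\mathcal S'$. Adding $c$ small handles away from the twisting disk gives two listed surfaces that differ by a twist.
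\end{proof}

\section{Proof of Theorem \ref{oriented}}\label{prooforiented}

Let $F$ be a Seifert surface for $K$. A \emph{thick surface} for $F$, of \emph{handle number} $h$, is a Seifert surface $S$ for $K$ that meets $F$ only in $K$ and cuts $E(F)$ into two pieces $C_\pm$, where $C_\pm$ is a collar of $F_\pm$ with $h$ $1$-handles attached. In the language of \cite{Co}, $(F,S)$ is a circular Heegaard surface of thin-genus $g(F)$.

\begin{lemma}\label{thick}
If $F$ is an incompressible Seifert surface for a hyperbolic or fibered knot, then its thick surfaces of handle number at most $h$ are stably listable.
\end{lemma}

\begin{proof}
Fix a point $p$ in the interior of $F_+$. For a tunnel system $\tau$, let $F\langle\tau\rangle$ be the Seifert surface obtained by joining a push-off of $F_+$ to $\Sigma_\tau$ by a short vertical tube at $p$. Slides can be perturbed so that the ends of the arcs miss $p$. So $F\langle\tau\rangle$ depends only on the isotopy class of $\Sigma_\tau$, and stabilizing $\Sigma_\tau$ adds a small handle to it. By Proposition \ref{heegaard}, the surfaces $F\langle\tau\rangle$ with $|\tau|\le h$ are stably listable.

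Given a thick surface $S$, let $\tau$ consist of the cores of the $1$-handles of $C_-$, extended to $F$. Then $\Sigma_\tau$ bounds a shrunken copy of $C_+$. Write $F_+$ as a disk with $2g(F)$ bands, where the disk contains $p$ and lies under the feet of the $1$-handles of $C_+$. This exhibits $F\langle\tau\rangle$ as $F_+$ tubed along those $1$-handles and along raised copies of the cores of the bands. The first set of tubes gives $S$. The arcs in the second set are parallel into the surface by disjoint disks that miss the other tubes. Hence $F\langle\tau\rangle$ is isotopic to $S\#2g(F)$.
\end{proof}

The next lemma is a variant of \cite[Theorem 1.3]{Co}. We prove it by placing the surgery curve on $F$, which avoids modifying a Morse function.

\begin{lemma}\label{hopf}
Let $F$ be as in Theorem \ref{ST}, of genus $g$, and let $K'$ be the knot produced by the crossing change. Let $\tau$ be a tunnel system for $F$, and put $h=2g+|\tau|$. Then a twist takes a thick surface for $F$ of handle number $h-1$ to a thick surface, of handle number $h$, for a genus $g-1$ Seifert surface of $K'$.
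\end{lemma}

\begin{proof}
The core $\gamma$ of the Hopf band bounds a disk $\widehat D$ whose interior meets $F$ in two arcs running from $\gamma$ to $K$. The disk $D=\widehat D\cap E(F)$ is the product disk of the plumbing, described in \cite[Section 2]{CL}. It meets $F_\pm$ in an arc $\alpha_\pm$, and one of these, say $\alpha_+$, is the cocore of the band. Thus a push-off of $F_+$ meets $\widehat D$ only in that cocore, and $\gamma$ is the surgery curve of the crossing change. If the band has framing $\varepsilon=\pm1$, the surgery that untwists it has coefficient $\varepsilon$. So the crossing change is surgery on $\gamma$ with the framing given by $F$.

By (H2), slide $\tau$ off the non-separating disk $D$. Then $W=E(F\cup\tau\cup D)$ is a handlebody of genus $h-1$. Shrink it slightly, and let $S$ be a push-off of $F_+$ joined to $\partial W$ by a short vertical tube missing $D$.

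One side of $S$ is a collar of $F_+$ with $h-1$ $1$-handles attached. The other is built from a collar of $F_-$ by attaching $1$-handles along $2g$ arcs that cut $F_+$ into a disk, $1$-handles along $\tau$, and a $2$-handle along $D$. We may take $\alpha_+$ to be one of the $2g$ arcs, and its handle is then cancelled by $D$. So $S$ is a thick surface of handle number $h-1$. It meets $\widehat D$ in one arc, so the surgery twists it.

The surgery takes place inside $\eta(F)$. Cutting $F$ along $\gamma$ and capping with two meridian disks of the new solid torus gives a Seifert surface $G$ for $K'$ of genus $g-1$. The surgered neighborhood of $F$ is $G\times I$ with one $1$-handle attached to each side. Therefore $S$ becomes a thick surface for $G$ of handle number $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{oriented}]
Choose $F_i$ and $\tau_i$ as in Section \ref{proofmain}, and put $h=2g(K)+\max_i|\tau_i|$. For each of $K$ and $K'$, consider the thick surfaces of handle number at most $h$ for its minimal genus Seifert surfaces. Both sets are stably listable, by (A1) and Lemma \ref{thick}. Output their lists, using the same integer $c$ for both.

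Suppose that the knots differ by a crossing change. Since $g(K')=g(K)-1$, Lemma \ref{hopf} gives a member of each set such that the two differ by a twist. They still do so after $c$ small handles are added.
\end{proof}

\section{An illustrative example: a knotted tube}\label{example}

Lemma \ref{thick} concerns incompressible thin surfaces. The following example shows what goes wrong for compressible ones, and contradicts \cite[Theorem 1.5]{Co}.

\begin{prop}
The unknot has infinitely many circular Heegaard surfaces $(F,S)$ of thin-genus one and handle number two whose thick surfaces $S$ are pairwise non-isotopic.
\end{prop}

\begin{proof}
Work in the infinite cyclic cover $D^2\times\mathbb R$ of the unknot exterior, with covering translation $t$. Let $J$ be the $(2,q)$ torus knot, with $q\ge3$ odd. Take an arc $a\subset D^2\times[0,1)$ with both ends on $D^2\times\{0\}$, knotted as $J$, and let $F$ be $D^2\times\{0\}$ tubed along $a$. Then $E(F)$ is the region between $F$ and $tF$. It consists of
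\[
Q=(D^2\times[0,1])-\eta(a)\cong E(J)
\]
and a $1$-handle with core $ta$.

Since $J$ has tunnel number one, there is an arc $b_1\subset Q$ with ends on $F$ such that $Q-\eta(b_1)$ is a handlebody of genus two. View this handlebody as a collar of $D^2\times\{1\}$ with two $1$-handles attached underneath. Let $b_2$ be $ta$, with both ends extended vertically through this collar. Let $S$ be a push-off of $F$ tubed along $b_1$ and $b_2$. The region between $F$ and $S$ is a collar of $F$ with two $1$-handles attached. The region between $S$ and $tF$ is a collar of $tF$ with two $1$-handles attached. So $(F,S)$ projects to a circular Heegaard surface of the required type.

The part of the cover above $tF$ has fundamental group $\pi_1E(J)$. Hence the part above $S$ has fundamental group $\pi_1E(J)*\mathbb Z*\mathbb Z$. This group is an isotopy invariant of the oriented surface $S$. By uniqueness of free product decompositions it determines $\pi_1E(J)$, and hence $q$.
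\end{proof}

Step 2 of the proof of \cite[Theorem 1.1]{Co} asks for a finite list containing all these surfaces whenever $K$ is a non-fibered hyperbolic knot of genus two and $K'$ is the unknot. Adding small handles does not help, since it only adds free factors to the group above.

The surfaces of Section \ref{tubes} behave differently. In the example, $b_1$ is a tunnel system for $F$, and $F[b_1]=G[a\cup b_1]$, where $G$ is the spanning disk. By (H3) and Lemma \ref{slide}, this is the same surface for every $q$.

\begin{thebibliography}{ST2}

\bibitem[Ba]{Ba} K. L. Baker, \emph{The Morse--Novikov number of knots under connected sum and cabling}, arXiv:2001.03587.

\bibitem[CG]{CG} A. J. Casson and C. McA. Gordon, \emph{Reducing Heegaard splittings}, Topology Appl. \textbf{27} (1987), 275--283.

\bibitem[Co]{Co} A. Coward, \emph{Crossing changes and circular Heegaard splittings}, arXiv:1210.5812.

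\bibitem[CL]{CL} A. Coward and M. Lackenby, \emph{Unknotting genus one knots}, Comment. Math. Helv. \textbf{86} (2011), 383--399.

\bibitem[GL]{GL} C. McA. Gordon and R. A. Litherland, \emph{On the signature of a link}, Invent. Math. \textbf{47} (1978), 53--69.

\bibitem[Ko]{Ko} T. Kobayashi, \emph{Fibered links and unknotting operations}, Osaka J. Math. \textbf{26} (1989), 699--742.

\bibitem[La]{La} M. Lackenby, \emph{An algorithm to determine the Heegaard genus of simple 3-manifolds with nonempty boundary}, Algebr. Geom. Topol. \textbf{8} (2008), 911--934.

\bibitem[Ma]{Ma} S. Matveev, \emph{Algorithmic topology and classification of 3-manifolds}, Springer, 2003.

\bibitem[My]{My} R. Myers, \emph{Simple knots in compact, orientable 3-manifolds}, Trans. Amer. Math. Soc. \textbf{273} (1982), 75--91.

\bibitem[Ru]{Ru} J. H. Rubinstein, \emph{One-sided Heegaard splittings of 3-manifolds}, Pacific J. Math. \textbf{76} (1978), 185--200.

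\bibitem[Sc]{Sc} M. Scharlemann, \emph{A strong Haken's theorem}, arXiv:2003.08523.

\bibitem[ST1]{ST1} M. Scharlemann and A. Thompson, \emph{Link genus and the Conway moves}, Comment. Math. Helv. \textbf{64} (1989), 527--535.

\bibitem[ST2]{ST2} M. Scharlemann and A. Thompson, \emph{Heegaard splittings of (surface)$\,\times I$ are standard}, Math. Ann. \textbf{295} (1993), 549--564.

\bibitem[Wa]{Wa} F. Waldhausen, \emph{Heegaard-Zerlegungen der 3-Sph\"are}, Topology \textbf{7} (1968), 195--203.

\bibitem[Wi]{Wi} R. T. Wilson, \emph{Knots with infinitely many incompressible Seifert surfaces}, J. Knot Theory Ramifications \textbf{17} (2008), 537--551.

\end{thebibliography}

\end{document}
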